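# Infinitesimal symmetries of real hypersurfaces in $\mathbb C^2$: a short proof and a correction of the Kolář–Kossovskiy–Lamel classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolář, Kossovskiy and Lamel listed normal forms for singular holomorphic vector fields in $\mathbb C^2$ that preserve a Levi-nonflat real-analytic hypersurface. We show that their list is incomplete, and we give a short proof of their theorem with the complete list. The normalizing coordinates are read off from the equation of the hypersurface, so no separate convergence proof is needed. Every field in the new list is realized by a real-analytic hypersurface.

## 1. Introduction

All objects are germs at $0\in\mathbb C^2$. A *symmetry* of a smooth real-analytic hypersurface $M\ni0$ is a holomorphic vector field $X\not\equiv0$ with $X(0)=0$ whose real part is tangent to $M$. For a power series $h$, we write $\bar h$ for the series with conjugated coefficients, and we call $h$ *real* if $h=\bar h$.

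### Previous results

Theorem 1 of Kolář, Kossovskiy and Lamel [KKL] concerns the following fields. The parameters $\eta,r,t,c_j$ are real.

1. $z\partial_z+2w\partial_w$.
2. $(aw+2i\bar az^2)\partial_z+2i\bar azw\partial_w$, with $a\in\mathbb C^*$.
3. $zw\partial_z+w^2\partial_w$.
4. $iz\partial_z$.
5. $z\partial_z+lw\partial_w$, with $l\ge3$.
6. $\frac1kzw\partial_z+w^2\partial_w$, with $k\ge2$.
7. $w^k\partial_z$, with $k\ge1$.
8. $(w^k+rw^{2k-1})\partial_w$, with $k\ge2$.
9. $w\partial_w$.
10. $w^k(\mu z\partial_z+w\partial_w)$, with $k\ge0$, $\operatorname{Re}\mu\in\mathbb Q^-$, $\operatorname{Im}\mu\ne0$.
11. $w^k(\mu z\partial_z+w\partial_w)+\eta w^{2k+1}\partial_w$, with $k\ge1$, $\mu\in\mathbb Q^-$.
12. $\mu z\partial_z+w\partial_w$, with $\mu\in\mathbb Q^-$.
13. $iz\partial_z$.
14. $izw^k(1+c_1w+\dots+c_qw^q)\partial_z+(rw^{k+q+1}+tw^{2k+2q+1})\partial_w$, with $k\ge0$, $q\ge1$, $r\neq0$.

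It makes three assertions about a symmetry $X$ of a Levi-nonflat $M$.

- If $M$ has finite type, $X$ is holomorphically conjugate to a real linear combination of **1–6**.
- If $M$ has infinite type, a real multiple of $X$ is holomorphically conjugate to one of **7–13**, or formally conjugate to **14**.
- All these forms occur.

The first assertion is quoted in [KKL] from work of Cartan, Chern–Moser [CM], Beloshapka [B] and Kolář [K]. I know of no other treatment of the second. References to [KKL] are to the arXiv version; I have not seen the journal text.

### The second assertion is false as stated

Consider
$$X_1=w^2(z\partial_z+w\partial_w),\qquad X_2=w^2\big((z+w)\partial_z+w\partial_w\big).$$
The field $X_1$ is a symmetry of Kowalski's Levi-nonflat, infinite type hypersurface [Ko],
$$\operatorname{Im}w=\operatorname{Re}w\cdot\frac{|z|^2}{1+\sqrt{1-|z|^4}}.$$
Indeed, this is a branch of $\operatorname{Im}(-w^{-2})=|z/w|^2$, and $X_1(z/w)=0$, $X_1(-w^{-2})=2$. Section 4 gives such a hypersurface for $X_2$.

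Divide a vector field by the greatest common divisor of its two coefficients. The quotient is intrinsic up to a unit, even under formal changes of coordinates. For **7–9** and **13** it does not vanish at $0$. For **10–12** its linear part is $\operatorname{diag}(\mu,1)$ with $\mu\ne1$, and for **14** it is $\operatorname{diag}(i,0)$.

For $X_1$ this linear part is the identity, and for $X_2$ it is a Jordan block. So neither field is in the list. The field $X_2$ would remain outside it even if every $\mu\in\mathbb C$ were allowed.

### The corrected theorem

We keep the hypotheses and the convergence assertions of [KKL], and we correct the list.

**Theorem.** *Let $X$ be a symmetry of a Levi-nonflat real-analytic hypersurface $M$.*

**(i)** *If $M$ has finite type at $0$, then $X$ is holomorphically conjugate to a real linear combination of the fields 1–6.*

**(ii)** *If $M$ has infinite type at $0$, then a nonzero real multiple of $X$ is conjugate to one of the following fields:*

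- **(I)** $w^k\partial_z$, *with $k\ge1$;*
- **(II)** $iz\partial_z$;
- **(III)** $f(w)z\partial_z+(w^{K+1}+\eta w^{2K+1})\partial_w$, *with $K\ge0$, $\eta\in\mathbb R$, and $\eta=0$ if $K=0$;*
- **(IV)** $w^k\big((nz+w^n)\partial_z+w\partial_w\big)$, *with integers $n\ge1$ and $k\ge2n$.*

*In* (III), *$f$ is a polynomial of degree at most $K$, and there are integers $a,b\ge1$ and $N$ such that*
$$af+b\bar f=Nw^K,\qquad N\le\min(K,\nu),\qquad\text{where }\nu=\operatorname{ord}(f-f(0))\le\infty.\tag{1}$$
*The conjugacy is holomorphic, except in case* (III) *with $f$ not of the form $\mu w^K$, where it is formal.*

**(iii)** *Each of the fields 1–6 is a symmetry of a real-analytic hypersurface of finite type. Each of the fields* (I)–(IV) *is a symmetry of a Levi-nonflat real-analytic hypersurface of infinite type.*

Forms **7** and **13** are (I) and (II). Forms **8–12** belong to (III), with $f=\mu w^K$. Form **14**, divided by $r$, is (III) with $N=0$ and $f$ not of the form $\mu w^K$. Thus (iii) contains the realization statement of [KKL]. It also shows that the corrected list contains only fields that occur.

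### What is new

The family (IV), the exact parameter range (1), and the proof are new.

The proof in [KKL] builds formal normal forms using several weight systems. It then obtains convergence from a computation of formal centralizers, a majorant argument and the Lombardi–Stolovitch theory. Two exceptional cases are treated separately.

Here Proposition 2 replaces all of this for forms **8–14** at once. An invariant transverse curve determines the coordinate $w$. A root of one Taylor coefficient of the equation of $M$ then gives the coordinate $z$. Realization needs only the implicit function theorem.

Sections 2–4 cover the part of the theorem argued in [KKL]. Section 5 also proves the part that is quoted there.

The factorization $X=w^kY$ below and the case distinction by leading coefficients follow [KKL]. Normal coordinates adapted to a curve go back to [CM]; see also [BER1].

### Classical facts used

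Sections 2–4 use three textbook facts (see [H], [IY]).

**Briot–Bouquet.** Let $H$ be holomorphic, with $H(0,0)=0$ and $H_\varphi(0,0)\notin\mathbb Z_{>0}$. Then $w\varphi'=H(\varphi,w)$ has a holomorphic solution with $\varphi(0)=0$.

**Poincaré–Dulac.** A singular holomorphic field with eigenvalues $n\in\mathbb Z_{>0}$ and $1$ is holomorphically conjugate to $(nz+\delta w^n)\partial_z+w\partial_w$, with $\delta\in\{0,1\}$.

**One variable.** Let $g=w^{K+1}+\cdots$ be real. A real change of $w$, convergent if $g$ is, takes $g\partial_w$ to $(w^{K+1}+\eta w^{2K+1})\partial_w$. Here $\eta\in\mathbb R$, and $\eta=0$ if $K=0$.

To see that this change can be chosen real, take $\exp\int dw/g$ if $K=0$. If $K\ge1$, write $\int dw/g=w^{-K}u(w)-\eta\log w$, and define $u_0$ likewise for the model. The change is $w\mapsto wv(w)$, where $v$ is the implicit function defined by $v^{-K}u_0(wv)-\eta w^K\log v=u(w)$ and $v(0)=1$.

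## 2. Coordinates from an invariant curve

Let $\rho(z,w,\bar z,\bar w)$ be a real defining function of $M$. Put
$$\mathcal M=\{\rho(z,w,\chi,\tau)=0\}\subset\mathbb C^4,\qquad E=\{\rho(z,w,0,0)=0\}\subset\mathbb C^2.$$
The curve $E$ is tangent to the complex tangent line of $M$ at $0$. Coordinates are *normal* if $\mathcal M$ is given by
$$w=Q(z,\chi,\tau),\qquad Q(z,0,\tau)=Q(0,\chi,\tau)=\tau.$$
Then $E=\{w=0\}$, and $Q\not\equiv\tau$ because $M$ is Levi-nonflat. Infinite type means $Q(z,\chi,0)\equiv0$. Normality is preserved by real changes of $w$ alone, and by multiplying $z$ by a unit.

**Lemma 1.** *Let $C$ be a smooth holomorphic (or formal) curve through $0$, transverse to $E$. There are holomorphic (or formal) normal coordinates with $C=\{z=0\}$.*

*Proof.* Let $z$ be a defining function of $C$. By transversality, $C\cap M$ is a smooth real curve. Complexifying it gives a parametrization $\gamma$ of $C$ with $\rho(\gamma(t),\bar\gamma(t))=0$.

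Define a function $w(x)$ on $\mathbb C^2$ by $\rho(x,\bar\gamma(w(x)))=0$. The implicit function theorem applies, again by transversality. Then $w(\gamma(t))=t$, so $(z,w)$ are coordinates in which $\gamma(t)=(0,t)$. Thus $\rho(z,w,0,w)=0$, and the reality of $\rho$ gives $\rho(0,\tau,\chi,\tau)=0$. Each step is also valid for formal series. ∎

Write $X=F\partial_z+G\partial_w$ in normal coordinates. Being a symmetry means that
$$\mathbf X=X+\bar F(\chi,\tau)\partial_\chi+\bar G(\chi,\tau)\partial_\tau$$
is tangent to $\mathcal M$. That is,
$$G(z,Q)=F(z,Q)Q_z+\bar F(\chi,\tau)Q_\chi+\bar G(\chi,\tau)Q_\tau.\tag{2}$$
At $\chi=0$ this reads
$$G(z,w)=\bar G(0,w)+\bar F(0,w)\,Q_\chi(z,0,w).\tag{3}$$
Hence $G(0,w)$ is real and $G(z,0)=0$. So we can write
$$X=w^kY,\qquad Y=\alpha\,\partial_z+\beta\,w\partial_w,$$
where $\alpha_0=\alpha(\cdot,0)$ and $\beta_0=\beta(\cdot,0)$ are not both identically zero. The integer $k\ge0$ is intrinsic, and so is $Y$ up to a unit.

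If $Y(0)=0$, the eigenvalues of $Y$ are
$$A=\alpha_0'(0),\qquad B=\beta_0(0)\in\mathbb R.$$
We put $\mu=A/B$ when $B\neq0$.

For the rest of this section, assume $Y(0)=0$ and $(A,B)\ne(0,0)$. An *axis* is a smooth $Y$-invariant curve through $0$ transverse to $E$. A graph $z=\varphi(w)$ through $0$ is an axis exactly when $w\varphi'\beta(\varphi,w)=\alpha(\varphi,w)$. This gives two existence statements.

- If $B\ne0$ and $\mu\notin\mathbb Z_{>0}$, there is a holomorphic axis, by Briot–Bouquet.
- If $B=0$, there is a formal axis. Indeed, the coefficient of $w^j$ in the equation expresses $A\varphi_j$ in terms of $\varphi_1,\dots,\varphi_{j-1}$.

**Proposition 2.** *Let $C$ be a holomorphic axis, or a formal axis if $B=0$. After multiplying $X$ by a nonzero real number, there are normal coordinates, holomorphic if $C$ is and formal otherwise, in which $C=\{z=0\}$ and*
$$X=f(w)z\partial_z+g(w)\partial_w.\tag{4}$$
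*Moreover, either $g\equiv0$, or $g=w^{K+1}+\eta w^{2K+1}$ as in* (III) *and $f$ is a polynomial of degree at most $K$.*

*Proof.* **The coordinate $w$.** Apply Lemma 1 to $C$. Then $F(0,w)=0$. By (3), $G=g(w)$ is a real series in $w$ alone.

**The coordinate $z$.** Write
$$F=f(w)z+O(z^2),\qquad Q=\tau+h(z,\tau)\chi^b+O(\chi^{b+1}),\qquad h\not\equiv0.$$
The coefficient of $\chi^b$ in (2) says that $h(z,w)$ satisfies
$$Xh=\big(g'(w)-b\bar f(w)\big)\,h.\tag{5}$$
Factor $h=z^aw^jh_1$, with $h_1$ divisible by neither $z$ nor $w$. By normality, $a\ge1$.

Both coordinate lines are $Y$-invariant, and $w^k$ divides $g'$ and $f$. So (5) gives $Yh_1=\lambda h_1$ for some power series $\lambda$. Restricting to the two lines, we get
$$A\cdot\operatorname{ord}h_1(z,0)=\lambda(0)=B\cdot\operatorname{ord}h_1(0,w).$$
Unless $\mu$ is a positive rational number, this forces $h_1(0)\ne0$. Take $zh_1^{1/a}$ as the new $z$. Then $h=z^aw^j$, and (5) shows that $Xz/z$ depends only on $w$. This is (4).

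If $\mu$ is a positive rational number, put $Y_1=Y/\beta$, where $\beta$ depends only on $w$. Then $Y_1w=w$ and $Y_1z=(\mu+u)z$ with $u(0)=0$. The backward flow of $Y_1$ tends to $0$ exponentially. Hence
$$\psi=\int_{-\infty}^0u\circ\exp(tY_1)\,dt$$
is holomorphic, and $Y_1\psi=u$. Taking $ze^{-\psi}$ as the new $z$ gives (4).

**Normalizing $f$ and $g$.** If $g\not\equiv0$, rescale $X$ and apply the one-variable normal form. The change $z\mapsto ze^{\psi(w)}$ replaces $f$ by $f+g\psi'$. So we can remove the terms of $f$ of degree greater than $K$. ∎

Put $K=\infty$ if $g\equiv0$. In (4), if $B\ne0$ then $K=k$ and $f=\mu w^K$. If $B=0$ then $\operatorname{ord}f=k<K$.

## 3. Infinite type: proof of (ii)

Now we can write
$$Q=\tau e^\Theta,\qquad\Theta=\tau^m\phi(z,\chi)+O(\tau^{m+1}),\qquad m\ge0,\quad\phi\not\equiv0,$$
where $\Theta$ is divisible by $z\chi$. Dividing (2) by $Q$ gives
$$\frac{G(z,Q)}{Q}-\frac{\bar G(\chi,\tau)}{\tau}=F(z,Q)\Theta_z+\bar F\,\Theta_\chi+\bar G\,\Theta_\tau.\tag{6}$$

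### Step 1. The case $Y(0)\ne0$

Here $k\ge1$, and $Y$ is nonsingular and tangent to $E$. By the flow-box theorem it has a first integral $w_1=w\cdot(\text{unit})$. The field $Y_1=X/w_1^k$ is also nonsingular, so we can solve $Y_1z_1=1$ with $z_1(0)=0$. In the coordinates $(z_1,w_1)$, the field $X$ has form (I).

From now on assume $Y(0)=0$.

### Step 2. The eigenvalues

By (3), $G(z,w)=G(0,w)+O(w^{k+m+2})$, where $G(0,w)=Bw^{k+1}+\cdots$ is real. In particular $\beta_0\equiv B$. Dividing (6) by $\tau^k$, we obtain
$$B\,(e^{k\Theta}-1-m\Theta)\equiv e^{k\Theta}\alpha_0(z)\Theta_z+\bar\alpha_0(\chi)\Theta_\chi\pmod{\tau^{m+1}}.\tag{7}$$

Suppose $A=B=0$. Then $\alpha_0\not\equiv0$. Let $r(z)\chi^b$ be the first nonzero term of $\phi$ in powers of $\chi$. The coefficient of $\tau^m\chi^b$ in (7) gives $\alpha_0r'=0$. This is impossible, since $r(0)=0$. Hence $(A,B)\ne(0,0)$.

It also follows from (7) that every monomial $z^a\chi^b$ of lowest degree in $\phi$ satisfies
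$$aA+b\bar A=(k-m)B.\tag{8}$$
This holds in any normal coordinates, including formal ones.

### Step 3. The case where Proposition 2 applies

Put $X$ in the form (4). Equation (6) becomes
$$\frac{g(Q)}Q-\frac{g(\tau)}\tau=f(Q)\,z\Theta_z+\bar f(\tau)\,\chi\Theta_\chi+g(\tau)\Theta_\tau.\tag{9}$$
Let $c(\tau)z^a\chi^b$ be a nonzero term of $\Theta$ with $a+b$ minimal. The coefficient of $z^a\chi^b$ in (9) gives
$$af+b\bar f=\tau(g/\tau)'-gc'/c.\tag{10}$$
If $K<\infty$, the left side is a polynomial of degree at most $K$. Therefore
$$af+b\bar f=N\tau^K,\qquad N=K-\operatorname{ord}c\le K-m.$$

If $B\neq0$, the coordinates are holomorphic and $f=\mu w^K$. So $\nu\ge K$, condition (1) holds, and $X$ has form (III).

Now let $B=0$. Since $\operatorname{ord}f<K$, equation (10) forces $a=b$ and $\bar f\equiv-f\pmod{\tau^K}$. When $K=\infty$, such congruences are equalities. So (9) yields
$$\big(f(Q)-f(\tau)\big)z\Theta_z+f(\tau)\big(z\Theta_z-\chi\Theta_\chi\big)\equiv0\pmod{\tau^{K+m}}.$$
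The second summand contains no monomial in which $z$ and $\chi$ have equal exponents.

By (8), the lowest-degree part of $\phi$ is a multiple of some $(z\chi)^s$. If $\nu<\infty$, then $f(Q)-f(\tau)=\tau^\nu\Theta\cdot(\text{unit})$. The first summand then contains $(z\chi)^{2s}\tau^{\nu+2m}$ with a nonzero coefficient. Hence
$$K-m\le\nu.$$

If $K<\infty$, this proves (1), and $X$ is formally conjugate to (III).

If $K=\infty$, then $\nu=\infty$, so $f$ is a nonzero imaginary constant. Thus $k=0$ and $X$ vanishes on $C$. In the original coordinates, $C$ is therefore the curve $\{F=0\}$, which is smooth and holomorphic because $F_z(0)=A\ne0$. So Proposition 2 gives holomorphic coordinates, and a real multiple of $X$ has form (II).

### Step 4. The remaining case

This step produces the family missing from [KKL]. We are left with $B\ne0$, $\mu=n\in\mathbb Z_{>0}$, and no holomorphic axis. Rescale so that $B=1$. By (8),
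$$k=m+n(a+b)\ge2n.$$

Apply the Poincaré–Dulac theorem to $Y$. If $\delta=0$, one of the coordinate lines would be an axis. So $Y$ becomes
$$Y_0=(nz+w^n)\partial_z+w\partial_w.$$
The only invariant curve of $Y_0$ through $0$ is $\{w=0\}$, since the other leaves are $z=w^n(\log w+\text{const})$. Thus the new $w$ is the old one times a unit. The maps $(z,w)\mapsto(c^nz,cw)$ preserve $Y_0$, so we may assume that this unit equals $1$ at $0$. Then
$$X=w^kU\,Y_0,\qquad\mathcal M=\{w=\tau V(z,\chi,\tau)\},\qquad U(0)=V(0)=1.$$

**Solving $XT=1$.** Put $Z=z/w^n$, so that $Y_0Z=1$. Expand
$$1/U=\sum_{j\ge0}w^ju_j(Z),$$
where $u_j$ is a polynomial of degree at most $j/n$. We must solve $(Y_0-k)(w^kT)=1/U$.

For $j\le k$, solve $(j-k)h_j+h_j'=u_j$ in polynomials. We get $\deg h_j\le j/n$ for $j<k$, and $\deg h_k\le d:=\lfloor k/n\rfloor+1$.

For the tail $u=\sum_{j>k}w^ju_j(Z)$, a holomorphic solution is
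$$\int_{-\infty}^0e^{-kt}\,u\big(e^{nt}(z+tw^n),\,e^tw\big)\,dt.$$
The integrand is $O(e^{t/2})$, because $u$ lies in the ideal generated by the monomials $z^iw^j$ with $ni+j>k$. Altogether,
$$T=w^{-k}h(z,w)+\varepsilon Z^d,\qquad h\text{ holomorphic},\quad h(0)=-1/k,\quad\varepsilon\in\mathbb C.$$

**The hypersurface forces $\varepsilon=0$.** The meromorphic function $S=T(z,w)-\bar T(\chi,\tau)$ on $\mathcal M$ satisfies $\mathbf XS=0$. Put $x=z/\tau^n$ and $y=\chi/\tau^n$. Then $S=\sum_{j\ge-k}\tau^jS_j(x,y)$ with polynomial coefficients $S_j$, and
$$\tau^{-k}\mathbf X=\tau\partial_\tau+\partial_x+\partial_y+(\text{terms that raise the order in }\tau).$$

Suppose $\varepsilon\ne0$. Since $d>k/n$, we have $S_0=\varepsilon x^d-\bar\varepsilon y^d+(\text{terms of lower degree})$. The first nonzero $S_j$ satisfies $(j+\partial_x+\partial_y)S_j=0$. Its top-degree part shows that $j=0$. But then $\varepsilon x^{d-1}=\bar\varepsilon y^{d-1}$, which is impossible because $d\ge3$. So $\varepsilon=0$.

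**Conclusion.** The function $w_1=(-kT)^{-1/k}$ is now $w$ times a unit, and $Xw_1=w_1^{k+1}$. The field $Y_1=X/w_1^k$ has the same leaves and eigenvalues as $Y_0$, and $Y_1w_1=w_1$.

By Poincaré–Dulac, $Y_1$ takes the form $Y_0$ in some coordinates $(z_2,w_2)$, again with $E=\{w_2=0\}$. The unit $w_1/w_2$ is a first integral of $Y_1$. It is constant, since all backward orbits tend to $0$. After a change $(z_2,w_2)\mapsto(c^nz_2,cw_2)$ we have $w_2=w_1$, and $X$ has form (IV). This proves (ii). ∎

## 4. Realization: proof of (iii)

Direct substitution gives the following pairs.

| Field | Hypersurface |
|---|---|
| **1–4** | $\operatorname{Im}w=\lvert z\rvert^2$ |
| **5** | $\operatorname{Im}w=\operatorname{Re}(z^{l-1}\bar z)$ |
| **6** | $\operatorname{Im}w=\lvert z\rvert^{2k}$ |
| (II) | $\operatorname{Im}w=\lvert z\rvert^2\operatorname{Re}w$ |

For (III) and (IV) we use local coordinates $(Z,T)$, defined for $w$ near the positive real axis, in which $X=\partial_T$. Any hypersurface $\operatorname{Im}T=\Psi(Z,\bar Z)$ is invariant under $\operatorname{Re}X$, and it is Levi-nonflat if $\Psi$ is not harmonic.

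It therefore suffices to extend a piece of such a hypersurface to a smooth real-analytic hypersurface containing $\{w=0\}$. Tangency then holds everywhere by analytic continuation.

**Forms (IV) and (I).** Take $Z=z/w^n-\log w$ and $T=-1/(kw^k)$. Write $w=te^{i\theta}$ with $t,\theta$ real. The equation $\operatorname{Im}T=(\operatorname{Im}Z)^2$ becomes
$$\sin k\theta=k\,t^{k-2n}\big(\operatorname{Im}(ze^{-in\theta})-t^n\theta\big)^2.$$
Since $k\ge2n$, the implicit function theorem gives a real-analytic solution $\theta(z,\bar z,t)$ near $0$, for $t$ of either sign. The image of $(z,t)\mapsto(z,te^{i\theta})$ is the required hypersurface. It also has the symmetry $\partial_Z=w^n\partial_z$, so it realizes (I).

**Form (III).** Put $g=w^{K+1}+\eta w^{2K+1}$, $\kappa=\min(K,\nu)$ and $q=K-\kappa$. Assume first that $w^\kappa$ divides $f$. Take
$$T=\int\frac{dw}g,\qquad H=\int\frac{f\,dw}g,\qquad Z=ze^{-H},$$
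with $T$ real on the positive axis.

Write $w=te^{it^q\theta}$. For fixed $t$ we have $dw=it^qw\,d\theta$. The functions $w/g$ and $wf/g$ have poles of order exactly $K$ and at most $q$, respectively. Integrating in $\theta$ from $0$ shows that $H(w)-H(t)$ is analytic in $(t,\theta)$ at $(0,0)$. It also shows that
$$\operatorname{Im}T=t^{-\kappa}\,\theta\,U(t,\theta),\qquad U\text{ real-analytic},\quad U(0,0)=1.$$

By (1), $aH(t)+b\overline{H(t)}=N\log t+(\text{analytic})$. Hence the equation $\operatorname{Im}T=\operatorname{Re}(Z^a\bar Z^b)$ becomes
$$\theta\,U(t,\theta)=t^{\kappa-N}\operatorname{Re}\big(z^a\bar z^b\,V(t,\theta)\big),$$
with $V$ analytic. Since $N\le\kappa$, we can solve for $\theta(z,\bar z,t)$. The image of $(z,t)\mapsto(z,te^{it^q\theta})$ is the required hypersurface.

If $w^\kappa$ does not divide $f$, then $K\ge1$ and $f(0)\ne0$. By (1), $a=b$ and $f(0)$ is imaginary. Apply the construction to $f-f(0)$. Since $a=b$, the resulting hypersurface is invariant under rotations of $z$. So $X$ is a symmetry of it too. ∎

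## 5. Finite type: proof of (i)

We use three more published facts.

- The symmetries of the sphere $\operatorname{Im}w=|z|^2$ are the nonzero real linear combinations of **1–4** (Poincaré; see [CM]).
- If $M$ is Levi-nondegenerate, the curves $z\mapsto Q(z,\chi,\tau)$ are the solutions of an equation $w''=\omega(z,w,p)$, where $p=w'$. If $\omega_{pppp}\equiv0$, then $M$ is locally biholomorphic to the sphere (Tresse, Segre, Cartan; see [M]).
- Every formal automorphism of a real-analytic hypersurface of finite type in $\mathbb C^2$ converges [BER2, Theorem 1].

Put $R(z,\chi)=Q(z,\chi,0)\not\equiv0$. Let $P$ be its lowest homogeneous part, of degree $l\ge2$. Levi-nondegeneracy means $l=2$. Give $z,\chi$ weight $1$ and $w,\tau$ weight $l$, so that $Q=\tau+P+(\text{higher weight})$.

**Lemma 3.** *Let $l=2$, and let $F^0\partial_z+G^0\partial_w$ be the lowest-weight part of $X$. If $F^0_w\not\equiv0$, then $M$ is spherical, and so* (i) *holds.*

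*Proof.* The flow of $X$ permutes the solutions of $w''=\omega$. In terms of the prolongation
$$X^{(1)}=X+\big(G_z+(G_w-F_z)p-F_wp^2\big)\partial_p,$$
this says that $X^{(1)}\omega-(G_w-2F_z-3pF_w)\omega$ is a polynomial of degree at most $3$ in $p$. Differentiating four times in $p$, we find that $J=\omega_{pppp}$ satisfies
$$X^{(1)}J=(2F_z-3G_w+5pF_w)J.$$

Give $p$ weight $1$, and suppose $J\not\equiv0$. The lowest-weight parts of $X$ and $J$ satisfy the same equation. Let $J_d(z,w)p^d$ be the term of highest degree in $p$ in that part of $J$. The coefficient of $p^{d+1}$ gives $(d+5)F^0_wJ_d=0$, a contradiction. ∎

Let $(\lambda z+\delta w)\partial_z+\sigma w\partial_w$ be the linear part of $X$. Here $\sigma$ is real. At $\tau=0$, equation (2) reads
$$G(z,R)=F(z,R)R_z+\bar F(\chi,0)R_\chi.\tag{11}$$
Its part of degree $l$ is $\sigma P=\lambda zP_z+\bar\lambda\chi P_\chi$. Hence $\sigma=l\operatorname{Re}\lambda$.

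### Case 1: $\operatorname{Re}\lambda\ne0$

Here $k=0$ and $\operatorname{Re}\mu=1/l$, so there is a holomorphic axis. By Proposition 2, $X$ is conjugate to $\lambda z\partial_z+\sigma w\partial_w$. This is a real combination of **4** with **1** or **5**.

### Case 2: $\lambda=0$

Write $R=r(z)\chi^s+O(\chi^{s+1})$ with $r\not\equiv0$. Equation (3) and the coefficient of $\chi^s$ in (11) give
$$G_w(z,0)=\bar\delta R_\chi(z,0),\qquad F(z,0)\,r'=G_w(z,0)\,r.\tag{12}$$

**Case 2a: $\delta\ne0$ and $s=1$.** Rescale $z$ so that $\delta=1$. Then $G_w(z,0)=r$ and $F(z,0)=r^2/r'$. Write $P=p_1z^{l-1}\chi+p_2z^{l-2}\chi^2+\cdots$. The lowest-weight part of $X$ is
$$\Big(w+\frac{p_1z^l}{l-1}\Big)\partial_z+p_1z^{l-1}w\,\partial_w.$$
So the part of weight $2l-1$ in (2) is
$$p_1z^{l-1}(\tau+P)=\Big(\tau+P+\frac{p_1z^l}{l-1}\Big)P_z+\Big(\tau+\frac{\bar p_1\chi^l}{l-1}\Big)P_\chi+\bar p_1\chi^{l-1}\tau.$$
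We have $p_1\ne0$, since otherwise $PP_z=0$. If $l\ge3$, the coefficients of $\chi\tau$ and $\chi^2$ give $2p_2=-(l-1)p_1$ and $p_2=(l-1)^2p_1$, which are incompatible. Hence $l=2$, and Lemma 3 applies.

**Case 2b: $\delta=0$ or $s\ge2$.** By (12), $G_w(z,0)=F(z,0)=0$, so $k\ge1$. Equation (11) becomes $G(z,R)=F(z,R)R_z$. Its lowest term in $\chi$ gives
$$\beta_0r=\alpha_0r'.$$
Therefore $\alpha_0\not\equiv0$, $\beta_0\not\equiv0$, $\alpha_0(0)=0$ and $B=A\operatorname{ord}r$.

Equation (2) now has the form
$$G(z,Q)-F(z,Q)Q_z=\tau\bar F_w(\chi,0)R_\chi+O(\tau^2).$$
Apply the operator $Q_\chi\partial_\tau-Q_\tau\partial_\chi$, which annihilates $z$ and $Q$, and set $\tau=0$. We get
$$F(z,R)\,W_z=-\bar F_w(\chi,0),\qquad W:=\frac{Q_\tau}{Q_\chi}\Big|_{\tau=0}=\frac{\chi^{1-s}}{s\,r(z)}+O(\chi^{2-s}).\tag{13}$$
The left side is not identically zero, so $k=1$. The coefficient of $\chi$ then gives $\alpha_0r'/r=s\bar A$, that is, $\beta_0\equiv s\bar A$. Hence $B\neq0$, $\mu=1/s$ and $\operatorname{ord}r=s$.

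If $s=1$, then $l=2$ and $F^0=Azw$, so Lemma 3 applies. If $s\ge2$, there is a holomorphic axis, and Proposition 2 brings a real multiple of $X$ to the form
$$\tfrac1szw\,\partial_z+g(w)\partial_w,\qquad g=w^2+\eta w^3.\tag{14}$$

Any symmetry of the form (14) in holomorphic normal coordinates, with $s\ge1$, has $\eta=0$. Indeed, in those coordinates (11) and (13) give $R_z/g(R)=-sW_z/\chi$. Fix a small generic $\chi$ and take residues at $z=0$. The result is $-\eta\operatorname{ord}_zR=0$. So (14) is form **3** or **6**.

### Case 3: $\lambda\in i\mathbb R\setminus\{0\}$

Here $k=0$, $B=0$ and $A\ne0$. Proposition 2 gives formal normal coordinates in which a real multiple of $X$ has the form (4).

On each finite jet space, the semisimple part of $\mathbf X$ is $f(0)(z\partial_z-\chi\partial_\chi)$. It is a polynomial in $\mathbf X$ there, so it is tangent to $\mathcal M$. Thus $Q$ depends only on $z\chi$ and $\tau$, and $(z,w)\mapsto(-z,w)$ is a formal automorphism of $M$.

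By [BER2], this involution converges in the original coordinates. Its fixed curve, which is the axis $C$, is therefore holomorphic. So the coordinates in (4) can be taken holomorphic.

The field $X-f(0)z\partial_z$ is either zero or a symmetry with zero linear part. In the second case, Case 2b shows that it has the form (14) with $\eta=0$. So $X$ is a real combination of **4** with **3** or **6**. This proves (i) and completes the proof of the Theorem. ∎
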